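# A Short Proof of EXPTIME-Completeness for Probabilistic Timed Automata with One or Two Clocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jurdziński, Laroussinie and Sproston proved that countdown games are EXPTIME-complete. They deduced the same complexity for qualitative PTCTL on one-clock probabilistic timed automata, and for qualitative reachability on two-clock ones. We give a shorter proof of these results. The tape of an alternating Turing machine is stored in the residues of the counter modulo distinct primes. A cell can then be checked by one self-loop, the game is defined by three rules, and its correctness is a single induction. In an appendix we show that the one-clock problem for qualitative formulae without punctual bounds, which the same paper places in PTIME, is PSPACE-hard.

## 1. Introduction

Probabilistic timed automata [KNSS02] describe systems that make random choices under real-time constraints. Their properties are written in the logic PTCTL, which bounds both probabilities and elapsed time. Model checking is possible in exponential time, and one may hope to do better when there are few clocks.

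The main theorem of Jurdziński, Laroussinie and Sproston [JLS08] limits this hope. With two clocks, almost-sure reachability is already EXPTIME-complete. With one clock, so is almost-sure reachability at an exact time. Both statements follow from the EXPTIME-completeness of *countdown games*, in which one player tries to bring a decreasing binary counter to exactly zero.

We know of two approaches to the lower bound for such games.

- In [JLS08], the tape of an alternating Turing machine is held in the digits of the counter. One player announces symbols, and the other may challenge them. A challenge starts a subgame, one for each position and symbol, which removes the digits one at a time and then clears the high-order part of the counter. Kiefer [Kie13] adapts this to a related game. He keeps the head position in the control state and announces only the scanned symbol, but retains the subgames.
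- Jančar, Osička and Sawa [JOS23] give the simplest earlier proof known to us. They lay the computation table of a deterministic machine along the counter, pass through an intermediate problem on sequences, and add states that recognise the initial row by the size of the counter. Their argument uses a variant of the game with owned states and a target state. It does not need alternating machines, and it also yields an EXPSPACE result that we do not consider.

We keep the announcements and challenges of [JLS08], in Kiefer's one-symbol form, but store cell $i$ in the residue of the counter modulo a prime $p_i$. A challenge now asks whether $p_i$ divides the counter, and a self-loop of duration $p_i$ answers this question. The digit subgames and the clearing phase disappear, and no computation table or range test replaces them. The reduction produces a countdown game in the original sense.

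Encoding data by residues is an old device. It was used by Stockmeyer and Meyer [SM73] for unary languages and by Göller and Lohrey [GL10] for one-counter processes. Our contribution is its use in this reduction.

**Table 1.** Complexity of model checking. The bold entries follow from the main theorem.

| | One clock | Two clocks |
|---|---|---|
| Reachability, PCTL | P-complete | **EXPTIME-complete** |
| PTCTL$^{0/1}[\le,\ge]$ | PSPACE-hard, in EXPTIME | **EXPTIME-complete** |
| PTCTL$^{0/1}$ | **EXPTIME-complete** | **EXPTIME-complete** |
| PTCTL$[\le,\ge]$ | PSPACE-hard, in EXPTIME | **EXPTIME-complete** |
| PTCTL | **EXPTIME-complete** | **EXPTIME-complete** |

Sections 2 and 3 recall the model and the logic. Section 4 treats countdown games and one clock, and Section 5 treats two clocks. Apart from elementary facts about primes, these proofs import two results, both also used in [JLS08]: the alternation theorem [CKS81] and the general upper bound of [KNSS02].

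The appendices are independent of the main proof and complete Table 1. Appendix A proves the PCTL entry by the interval method of [JLS08]. Appendix B concerns PTCTL$^{0/1}[\le,\ge]$ with one clock. We do not reprove the polynomial bound stated for it in [JLS08, Section 4.2], because that bound would imply P = PSPACE.

## 2. Probabilistic Timed Automata

### 2.1. Syntax

All numbers in automata, games and formulae are written in binary. A *clock constraint* is a conjunction of comparisons of clocks with natural numbers. A *probabilistic timed automaton* (PTA) has:

- a finite set of locations, one of them initial, labelled with atomic propositions;
- a finite set of clocks;
- a clock constraint $\mathit{inv}(l)$ for each location $l$, called its *invariant*;
- finitely many *edges* $(l,g,p)$, where the *guard* $g$ is a clock constraint and $p$ is a rational distribution on pairs $(X,l')$ of a set of clocks and a location.

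As in [JLS08], 1C-PTA and 2C-PTA are the PTA with one and two clocks that meet two further conditions. They are *structurally non-Zeno*: on every cycle of edges, some clock is both reset and required by a guard to be at least 1. They also have *non-deadlocking invariants*. All the invariants we construct have the form $x\le b$, for which this means that some edge can be taken when $x=b$.

### 2.2. Semantics

A *state* $(l,v)$ consists of a location and a valuation of the clocks in $\mathbb R_{\ge0}$ satisfying $\mathit{inv}(l)$. Initially all clocks are zero.

A *transition* from $(l,v)$ consists of a delay $d\ge0$ and an edge $(l,g,p)$. The invariant must hold throughout the delay, and $v+d$ must satisfy $g$. With probability $p(X,l')$, the automaton then moves to $l'$ and resets the clocks in $X$. Every possible outcome must satisfy the invariant of its location.

A *path* is a sequence of consecutive transitions, each with an outcome of positive probability. An *adversary* chooses a transition after each finite path. Together with a starting state, it induces a probability measure on infinite paths, in which every finite path consistent with the adversary has positive probability.

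## 3. Probabilistic timed temporal logic

The formulae of PTCTL are

$$\Phi ::= a \mid \Phi\wedge\Phi \mid \neg\Phi \mid \mathbb P_{\bowtie\zeta}(\Phi\,\mathsf U_{\sim c}\,\Phi),$$

where $a$ is an atomic proposition, ${\bowtie}\in\{<,\le,\ge,>\}$, $\zeta\in[0,1]$ is rational, ${\sim}\in\{\le,=,\ge\}$ and $c\in\mathbb N$. We write $\mathsf F_{\sim c}\Phi$ for $\mathtt{true}\,\mathsf U_{\sim c}\,\Phi$, and omit the subscript $\ge0$.

The *positions* of a path with delays $d_0,d_1,\dots$ are the pairs $(i,d)$ with $0\le d\le d_i$, ordered lexicographically. Position $(i,d)$ carries the state reached after $i$ transitions and a further delay $d$. A path satisfies $\Phi_1\mathsf U_{\sim c}\Phi_2$ if $\Phi_2$ holds at some position with elapsed time $\sim c$, and $\Phi_1$ holds at all earlier positions. A state satisfies $\mathbb P_{\bowtie\zeta}(\varphi)$ if the probability of $\varphi$ is $\bowtie\zeta$ under every adversary. Thus $\neg\mathbb P_{<1}(\varphi)$ says that some adversary achieves $\varphi$ with probability 1. A PTA satisfies a formula if its initial state does.

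The superscript $0/1$ restricts $\zeta$ to $\{0,1\}$, and the suffix $[\le,\ge]$ forbids the *punctual* subscripts $=c$. PCTL allows no timing subscripts. *Reachability* properties are the formulae $\mathbb P_{\bowtie\zeta}(\mathsf F a)$ and their negations. They are *qualitative* if $\zeta\in\{0,1\}$.

Model checking PTCTL on structurally non-Zeno PTA is in EXPTIME, by the region construction of [KNSS02]. For the bold entries of Table 1, only hardness remains to be shown.

## 4. Model Checking One-Clock Probabilistic Timed Automata

### 4.1. Countdown games

A *countdown game* has a finite set $S$ of states and a finite set of transitions $s\xrightarrow{d}s'$ with positive integer *durations* $d$. It is played on pairs $(s,c)$, where $c\in\mathbb N$ is the *counter*.

If $c=0$, player 1 wins. Otherwise she chooses a duration $d\le c$ of some transition leaving $s$, and she loses if there is none. Player 2 then chooses a transition $s\xrightarrow{d}s'$ of that duration, and play continues from $(s',c-d)$.

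**Theorem 4.1.** *Deciding whether player 1 has a winning strategy from a given pair $(s,c)$ of a countdown game is EXPTIME-complete.*

*Proof.* For membership, tabulate the winner at every state for the counter values $0,1,\dots,c$ in turn.

For hardness, fix a language in EXPTIME. By [CKS81], it is accepted by a one-tape alternating Turing machine $M$ working in polynomial space. By adding a step counter, we may assume that all computations of $M$ are finite. We pad the input with blanks to a word $w$ of polynomial length $n$, so that the head stays in the cells $1,\dots,n$.

**The machine.** Let $M$ have states $Q$, initial state $q_0$ and tape alphabet $\Sigma=\{0,\dots,|\Sigma|-1\}$. Let $\Delta(q,\sigma)\subseteq Q\times\Sigma\times\{-1,+1\}$ be the set of *instructions* available in state $q$ on reading $\sigma$. A configuration $(q,i,u)$ consists of a state, a head position and a tape $u\in\Sigma^n$. It is *accepting* if $q$ is existential and some successor is accepting, or if $q$ is universal and all successors are accepting. In particular, a halting configuration accepts exactly when its state is universal.

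An *offer* of $q$ is a pair $(\sigma,U)$, where $U=\Delta(q,\sigma)$ if $q$ is universal, and $U$ is a one-element subset of $\Delta(q,\sigma)$ if $q$ is existential. The definition of acceptance now reads:

> $(\ast)$ The configuration $(q,i,u)$ is accepting if and only if $q$ has an offer $(u_i,U)$ all of whose instructions lead to accepting configurations.

Number the offers of each state $1,2,\dots$.

**The game.** Let $p_1,\dots,p_n$ be the first $n$ primes that are at least $|\Sigma|$, and put

$$\Pi=p_1\cdots p_n,\qquad e_i=\Pi/p_i,\qquad N(u)=\sum_{i=1}^n u_ie_i .$$

Note that $p_i$ divides $e_j$ exactly when $j\ne i$. For each cell $i$, the game has a state $z_i$, a state $(q,i)$ for each $q\in Q$, and a state $(t,i)$ for each instruction $t$. There are three rules.

- **Read.** If $(\sigma,U)$ is the $k$-th offer of $q$, there are transitions of duration $k\Pi+\sigma e_i$ from $(q,i)$ to $z_i$ and to every $(t,i)$ with $t\in U$.
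- **Write.** If $t=(q',\tau,m)$ and $1\le i+m\le n$, there is a transition of duration $\Pi-\tau e_i$ from $(t,i)$ to $(q',i+m)$.
- **Test.** There is a self-loop of duration $p_i$ on $z_i$.

We have $0\le\sigma e_i<\Pi$ for all $\sigma\in\Sigma$. Hence all durations are positive, and different offers at $(q,i)$ have different durations. Let $D$ be the largest duration.

**Claim.** *Let $(q,i,u)$ be a configuration reachable on input $w$, from which every computation has fewer than $h$ steps. Let $c>2Dh$ and $c\equiv N(u)\pmod\Pi$. Then player 1 wins from $((q,i),c)$ if and only if $(q,i,u)$ is accepting.*

We use induction on $h\ge1$. Since $c>2D$, the counter neither blocks a transition nor reaches zero in the next two moves. The choices of player 1 are therefore exactly the offers of $q$. If she chooses the $k$-th offer $(\sigma,U)$, the counter becomes

$$c'=c-k\Pi-\sigma e_i\equiv(u_i-\sigma)\,e_i\pmod{p_i}.$$

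She wins from $(z_i,c')$ exactly when $p_i$ divides $c'$. As $p_i\nmid e_i$ and $|u_i-\sigma|<p_i$, this happens exactly when $\sigma=u_i$. So an offer with $\sigma\ne u_i$ loses, and an offer with $\sigma=u_i$ wins exactly when she wins from $((t,i),c')$ for every $t\in U$.

Suppose that $\sigma=u_i$ and $t=(q',\tau,m)\in U$. Then $t$ takes $M$ to a configuration $(q',i+m,u')$, from which every computation has fewer than $h-1$ steps. (For $h=1$ there is no such $t$.) The only move from $((t,i),c')$ leads to $((q',i+m),c'')$, where $c''>2D(h-1)$ and

$$c''\equiv N(u)-u_ie_i+\tau e_i=N(u')\pmod\Pi .$$

By induction, player 1 wins from there exactly when $(q',i+m,u')$ is accepting. The claim follows from $(\ast)$.

No computation repeats a configuration, since it could otherwise be made infinite. Each therefore has fewer than $K=|Q|\,n\,|\Sigma|^n$ steps. By the claim, $M$ accepts $w$ if and only if player 1 wins from

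$$\bigl((q_0,1),\;N(w)+2DK\Pi\bigr).$$

Chebyshev's bound gives $p_n=O(n\log n)$, so the primes can be found by trial division. The game has $O(n)$ states and transitions, and every number has polynomially many bits. The reduction thus takes polynomial time. ∎

### 4.2. Model checking PTCTL$^{0/1}$ on 1C-PTA

Following [JLS08], we let the adversary act as player 1 and chance as player 2.

**Theorem 4.2.** *Model checking PTCTL$^{0/1}$ on 1C-PTA is EXPTIME-complete, and so is model checking PTCTL.*

*Proof.* Take a countdown game with states $S$ and initial pair $(\bar s,c)$. Let $B\ge1$ be an upper bound on its durations. We build a PTA with one clock $x$, locations $S\cup\{\mathit{goal},\mathit{sink}\}$ and initial location $\bar s$. Only $\mathit{goal}$ is labelled $a$. The invariant is $x\le0$ in $\mathit{goal}$ and $x\le B$ elsewhere. The edges are of three types.

1. For each $s\in S$ and each duration $d$ of a transition leaving $s$, an edge from $s$ with guard $x=d$ resets $x$ and picks its target uniformly from $\{s' : s\xrightarrow{d}s'\}$.
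2. Each $s\in S$ has an edge to $\mathit{goal}$ with guard $x=0$.
3. Each location has an edge to $\mathit{sink}$ that resets $x$. Its guard is $x=0$ at $\mathit{goal}$ and $x=B$ elsewhere.

Every edge on a cycle resets $x$ and requires $x\ge1$. The edges of type 3 make the invariants non-deadlocking. Hence this is a 1C-PTA.

Call a path *successful* if it begins with edges of type 1 of total duration $c$, followed by an edge of type 2. No time passes in $\mathit{goal}$, and it is never entered twice. So the paths satisfying $\mathsf F_{=c}\,a$ are exactly the successful ones.

Success depends only on the first $c+1$ transitions, and every finite path of an adversary has positive probability. An adversary therefore succeeds with probability 1 if and only if all its paths are successful.

A winning strategy of player 1 gives such an adversary: follow the strategy until time $c$, and then move to $\mathit{goal}$. Conversely, suppose that all paths of an adversary are successful. On entering a location at time $t<c$, it must choose an edge of type 1 with $d\le c-t$. This is a legal choice for player 1, and every reply of player 2 is a possible outcome of the edge. These choices form a winning strategy.

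Thus player 1 wins if and only if the PTA satisfies $\neg\mathbb P_{<1}(\mathsf F_{=c}\,a)$. ∎

## 5. Model Checking Two-Clock Probabilistic Timed Automata

As in [JLS08], a second clock can take over the role of the punctual bound.

**Theorem 5.1.** *Qualitative reachability for 2C-PTA is EXPTIME-complete.*

*Proof.* To the PTA of Theorem 4.2 add a clock $y$ that is never reset, and add the conjunct $y=c$ to the guards of type 2. The cycles and the edges of type 3 are unchanged, so the result is a 2C-PTA. A path now satisfies $\mathsf F a$ exactly when it is successful. The correspondence between adversaries and strategies holds as before. Hence player 1 wins if and only if the PTA satisfies $\neg\mathbb P_{<1}(\mathsf F a)$. ∎

This formula belongs to every logic in Table 1, which gives the following.

**Corollary 5.2.** *On 2C-PTA, model checking is EXPTIME-complete for each of PCTL, PTCTL$^{0/1}[\le,\ge]$, PTCTL$^{0/1}$, PTCTL$[\le,\ge]$ and PTCTL.*

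## 6. Conclusion

A self-loop in a countdown game is a divisibility test. Once the tape is stored in residues, this is the only test needed to simulate an alternating machine, and the EXPTIME-completeness results of [JLS08] for one and two clocks follow. We leave open the exact complexity of the two non-punctual logics on 1C-PTA, which Appendix B places between PSPACE and EXPTIME.

## Appendix A. Model checking PCTL on 1C-PTA

We use the interval abstraction of [LMS04, JLS08], keeping track of the states passed during a delay.

**Proposition A.1.** *Model checking PCTL on 1C-PTA is P-complete, and is P-hard already for qualitative reachability.*

*Proof.* Almost-sure reachability in finite Markov decision processes (MDPs) is P-hard [PT87]. An MDP becomes a 1C-PTA if every invariant is $x\le1$ and every edge has guard $x=1$ and resets $x$.

For membership, the constants of the PTA, together with 0, divide $\mathbb R_{\ge0}$ into linearly many *intervals*, each a point or open. We show by induction that the truth of a subformula at $(l,v)$ depends only on $l$ and the interval of $v$, and we compute it. Only $\mathbb P_{\bowtie\zeta}(\Phi_1\mathsf U\Phi_2)$ needs an argument.

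Build an MDP with two absorbing states, *win* and *lose*, and a state $(l,I)$ for each interval $I$ satisfying $\mathit{inv}(l)$. An action at $(l,I)$ is a pair $(J,e)$ such that the PTA can wait from $I$ until the interval $J\ge I$ and then take the edge $e$. This condition does not depend on the starting value in $I$.

If $\Phi_1\wedge\neg\Phi_2$ holds in $l$ on all intervals from $I$ to $J$, the action follows the distribution of $e$. The new interval is $\{0\}$ after a reset and $J$ otherwise.

If not, let $I'$ be the first of these intervals on which it fails. The delay then decides the until formula. The formula is satisfied exactly when $\Phi_2$ holds on $I'$ and, in addition, $I'=I$, or $I'$ is a point, or $\Phi_1$ holds on $I'$. The additional condition is needed because an open interval entered from the left has no first position. The action leads to *win* or *lose* accordingly.

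Replacing clock values by intervals maps the transitions of $(l,v)$ onto the actions of $(l,I)$. While the formula is undecided, it also preserves outcome probabilities and keeps distinct outcomes distinct. Adversaries therefore translate step by step in both directions, with the probability of $\Phi_1\mathsf U\Phi_2$ equal to that of reaching *win*. In a finite MDP, the least and greatest reachability probabilities are attained and can be computed in polynomial time [BdA95]. Comparing them with $\zeta$ completes the induction. ∎

## Appendix B. Model checking PTCTL$^{0/1}[\le,\ge]$ on 1C-PTA

The proof sketch in [JLS08, Section 4.2] asserts that, in each location, the clock values satisfying a formula form polynomially many intervals. However, nested bounds of the form $\le c$ can define every binary digit of the clock. We use these digits to evaluate quantified Boolean formulae, as Göller and Lohrey [GL10] do with the digits of a counter.

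**Proposition B.1.** *Model checking PTCTL$^{0/1}[\le,\ge]$ on 1C-PTA is PSPACE-hard. This holds even if every edge has a single outcome and formulae are written without sharing subformulae.*

*Proof.* Deciding the truth of a quantified Boolean formula $Q_{n-1}b_{n-1}\cdots Q_0b_0\,\varphi$ is PSPACE-hard [SM73]. Put $H=2^n$. For $Y\subseteq[0,H]$, let $\overline Y=[0,H]\setminus Y$ and

$$\Diamond_cY=\{v\in[0,H] : [v,v+c]\cap Y\ne\emptyset\}.$$

**Digits.** Let $X_n=\{H\}$, and for $0\le j<n$ let

$$X_j=\Diamond_{2^j}X_{j+1}\;\cap\;\Diamond_{2^j}\overline{X_{j+1}} .$$

We claim that $v\in X_j$ exactly when $\lfloor v/2^j\rfloor$ is odd. This is clear for $j=n$. Assume it for $j+1$. A point $v<H$ then lies in $X_j$ exactly when $(v,v+2^j]$ contains a multiple of $2^{j+1}$, that is, when $\lfloor v/2^j\rfloor$ is odd. Also $H\notin X_j$, as required.

**Quantifiers.** Let $Z_j=\bigcap_{i<j}\overline{X_i}$, the set of points of $[0,H]$ whose integer part is divisible by $2^j$. Let $Y_0=\varphi(X_0,\dots,X_{n-1})$, reading the connectives as set operations, and let

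$$Y_{j+1}=\begin{cases}\Diamond_{2^j}(Z_j\cap Y_j)&\text{if }Q_j=\exists,\\[3pt] \overline{\Diamond_{2^j}(Z_j\cap\overline{Y_j})}&\text{if }Q_j=\forall.\end{cases}$$

For $v\in Z_j$ with $v<H$, we claim that $v\in Y_j$ exactly when $Q_{j-1}b_{j-1}\cdots Q_0b_0\,\varphi$ is true, with $b_j,\dots,b_{n-1}$ set to the corresponding digits of $\lfloor v\rfloor$. This is clear for $j=0$.

For the step, let $v\in Z_{j+1}$ with $v<H$. Then $v+2^j<H$. The points of $Z_j\cap[v,v+2^j]$ have integer part $\lfloor v\rfloor$ or $\lfloor v\rfloor+2^j$, and both values occur. These two numbers give the two values of $b_j$ and agree on the higher digits, which proves the claim. In particular, the quantified formula is true if and only if $0\in Y_n$.

**The automaton.** List the sets used above together with their complements. As $\Diamond_0$ is the identity, we obtain in polynomial time a sequence of definitions $G_1=\{H\}$, $G_2=[0,H)$, $G_3,\dots,G_r=Y_n$, in which each $G_k$ with $k\ge3$ has one of the forms

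$$\text{(i)}\quad\Diamond_c(G_i\cup G_j),\qquad\qquad\text{(ii)}\quad\overline{\Diamond_c(\overline{G_i}\cup\overline{G_j})}$$

for some $i,j<k$, possibly equal, and some $c\le H$.

Take locations $g_1,\dots,g_r,\mathit{yes},\mathit{no}$, each labelled with its own name and given the invariant $x\le H$. The initial location is $g_r$. The edges are as follows.

- Location $g_1$ has an edge to $\mathit{yes}$ with guard $x=H$.
- Location $g_2$ has an edge to $\mathit{yes}$ with guard $x<H$, and an edge to $\mathit{no}$ with guard $x=H$.
- For $k\ge3$, location $g_k$ has unguarded edges to $g_i$ and $g_j$, where $i,j$ come from the definition of $G_k$.
- Locations $\mathit{yes}$ and $\mathit{no}$ have self-loops with guard $x=H$. Only these loops reset $x$.

This is a 1C-PTA without probabilistic branching. Hence $\mathsf E\psi:=\neg\mathbb P_{\le0}(\psi)$ says that some path satisfies $\psi$.

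**The formula.** Let $\Theta_2=\mathsf E(\mathsf F_{\le0}\,\mathit{yes})$. For $k\ge3$, take $c$ from the definition of $G_k$ and let

$$\Theta_k=\begin{cases}\mathsf E\bigl(g_k\,\mathsf U_{\le c}\,(\neg g_k\wedge\Theta_{k-1})\bigr)&\text{in case (i)},\\[3pt] \neg\mathsf E\bigl(g_k\,\mathsf U_{\le c}\,(\neg g_k\wedge\neg\Theta_{k-1})\bigr)&\text{in case (ii)}.\end{cases}$$

We claim that $(g_m,v)\models\Theta_k$ if and only if $v\in G_m$, for all $m\le k$. This is immediate for $k=2$. Let $k\ge3$.

Outside $g_k$, only the first position of a path can witness the until formula, so $\Theta_k$ agrees with $\Theta_{k-1}$. From $(g_k,v)$, a witness must be the position just after the first edge. The states available there within time $c$ are $(g_i,v')$ and $(g_j,v')$, for $v'\in[v,v+c]\cap[0,H]$. By induction, $\Theta_k$ holds at $(g_k,v)$ exactly when $v\in G_k$.

The automaton therefore satisfies $\Theta_r$ if and only if $0\in Y_n$. Since $\Theta_{k-1}$ occurs only once in $\Theta_k$, the formula $\Theta_r$ has polynomial length. ∎

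The set $X_0$ consists of $2^{n-1}$ separated intervals, so the polynomial bound on the number of intervals fails without any complexity assumption. The automaton is not probabilistic, so the example also applies to the labelling procedure for timed automata that [JLS08] takes from [LMS04].
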